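# Local Positivity of the Double-Point Divisor

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X^n\subset\mathbf P^N$ be a nonsingular, nondegenerate complex projective variety of degree $d$ and codimension $e=N-n\ge2$. A general projection maps $X$ birationally onto a hypersurface in $\mathbf P^{n+1}$. It fails to be an isomorphism along the *double-point divisor*
$$\mathcal C_X\sim(d-n-2)H-K_X .$$
Mumford showed that $|\mathcal C_X|$ has no base points [BM], and Ilic found the exact obstruction to ampleness.

**Ilic's Theorem** [Il, Theorem 4.2]. *$\mathcal C_X$ is ample if and only if $X$ is not an isomorphic projection of a Roth variety.*

A Roth variety is a nonsingular divisor on a rational normal scroll $S_{0,0,a_1,\dots,a_{n-1}}$, $a_i\geq 1$, that contains the vertex line. The divisor $\mathcal C_X$ has degree zero on that line.

This theorem has been strengthened in two ways. Cho and Park proved that $\mathcal C_X$ is very ample whenever it is ample [CP, Theorem 1.1]. Noma proved that $\mathcal C_X-(e-1)H$ is semiample unless $X$ is a projected Roth variety, a scroll over a curve, or a Veronese surface [No, Theorem 4].

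These results can be compared by means of the Seshadri constant
$$\varepsilon(\mathcal C_X;x)=\inf_{\Gamma\ni x}\frac{\mathcal C_X\cdot\Gamma}{\operatorname{mult}_x\Gamma},$$
where $\Gamma$ runs over the irreducible curves of $X$ through $x$. By Seshadri's criterion [La, Theorem 1.4.13], ampleness means that these numbers are bounded away from zero. Outside their exceptional cases, the theorem of Cho and Park gives $\varepsilon\ge1$, and Noma's gives $\varepsilon\ge e-1$.

Neither bound grows with $d$. Indeed, varieties of arbitrarily large degree can contain a line on which $\mathcal C_X$ has degree $2$ (Example 5.4). Our main result is that, up to half the degree, lines are the only obstruction. Put
$$\kappa=\left\lfloor\frac{d+e}{2}\right\rfloor-1 .$$
Then $\kappa\ge\lfloor d/2\rfloor$. Also $\kappa\ge e-1$, with equality only for varieties of minimal degree.

**Theorem 4.2.** *Let $x$ be any point of $X$, and let $k$ be a real number with $0<k\le\kappa$. The following are equivalent:*

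1. *$\varepsilon(\mathcal C_X;x)\ge k$.*
2. *$\mathcal C_X\cdot L\ge k$ for every line $L$ with $x\in L\subset X$.*
3. *For every such line, the projection $\pi_L$ of $X$ from $L$ is generically finite, and $\deg\pi_L\cdot\deg\pi_L(X)\ge k$.*

*In particular, either $\varepsilon(\mathcal C_X;x)\ge\kappa$, or $\varepsilon(\mathcal C_X;x)=\mathcal C_X\cdot L$ for a line $L\subset X$ through $x$.*

For $k=1$, this says that $\mathcal C_X$ is ample unless projection from some line of $X$ lowers the dimension. Ilic's classification [Il, Theorem 4.3] identifies these varieties as the projected Roth varieties.

The main geometric step concerns multisecant lines. A single line can meet $X$ in a scheme of length $d-e+1$. For a cone of secant lines the bound is about half of this.

**Proposition 4.1.** *Let $\Gamma\subset X$ be an irreducible curve that lies in no plane, and let $x\in\Gamma$. Suppose that the cone over $\Gamma$ with vertex $x$ is not contained in $X$. Then for general $p\in\Gamma$,*
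$$\operatorname{length}(X\cap\langle x,p\rangle)\le\frac{d-e+3}{2}.$$

The bound $\lfloor d/2\rfloor$ is optimal in every degree $d\geq4$.

**Theorem 5.3.** *For every $d\ge4$ there are a nonsingular, nondegenerate surface $X\subset\mathbf P^4$ of degree $d$ and a point $x\in X$, lying on no line of $X$, with $\varepsilon(\mathcal C_X;x)=\kappa=\lfloor d/2\rfloor$. Such examples $X^n\subset\mathbf P^{n+2}$ also exist for every $n\ge2$ and every even $d\ge2n$.*

The local formulation is necessary. Example 5.5 shows that $\mathcal C_X-\sqrt{8d}\,H$ can fail to be nef even when $\mathcal C_X$ has degree at least $\kappa$ on every line of $X$.

### Historical background

Section 2 starts from Mumford's observation that the derivatives of the equation of a projection of $X$ factor into a double-point part and a ramification part [BM, Technical Appendix]. This observation is also the starting point of Cho and Park's proof of very ampleness. Projections from linear subspaces contained in $X$ are studied in [Il] and [BHSS].

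Section 3 uses Max Noether's argument for the gonality of a plane curve; see [Ha] for singular curves. The linear system residual to a plane curve is a familiar tool for surfaces in $\mathbf P^4$ [CH], [EF]. Braun and Cook showed that such a surface, if it has degree $d>50$ and is not of general type, contains no plane curve of degree greater than $d/2$ [BC, Lemma 6]. Proposition 3.2 (1) gives a bound of this kind for every $X$. As in [Il], Zak's theorem on tangencies plays an essential role.

### Conventions and basic terminology

1. The symbols $X,n,N,e,d,\kappa$ keep the above meanings, and $H$ is the hyperplane class.
2. $\mathbf P^N=\mathbf P(V)$ is the space of lines in $V$. A vector representing a point $p$ is written $\hat p$, and $\langle\ \rangle$ denotes linear span.
3. Intersections are scheme-theoretic.
4. $\tilde T_pX$ is the embedded tangent space. A linear space is *tangent to $X$ along* $Y$ if it contains $\tilde T_pX$ for every $p\in Y$.
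5. For $p\in X$, $S(p,X)$ is the cone over $X$ with vertex $p$. It has dimension $n+1$.
6. Images of rational maps are taken to be closed. Results of [Il] are numbered as in the arXiv version.

## 2. Double-point divisors

### Projection from a line

For a line $\ell\subset\mathbf P^N$, let $\rho(\ell)$ be the number of points of $X\setminus\ell$ on a general $e$-plane containing $\ell$. Thus $\rho(\ell)=\deg\pi_\ell\cdot\deg\pi_\ell(X)$ if the projection $\pi_\ell$ is generically finite on $X$, and $\rho(\ell)=0$ otherwise. The following formulas are standard.

**Lemma 2.1.**

1. *If $\ell\not\subset X$, then $\rho(\ell)=d-\operatorname{length}(X\cap\ell)$.*
2. *If $\ell\subset X$, then $\rho(\ell)=\mathcal C_X\cdot\ell$.*

*Proof.* (1) The scheme $X\cap\ell$ is curvilinear, so its ideal in $X$ is locally generated by $n$ elements. Hence $n$ general linear forms vanishing on $\ell$ generate this ideal near $\ell$. By Bertini's theorem they cut $X$ transversally elsewhere. Now apply Bézout's theorem.

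(2) Blow up $\ell$ in $X$, with exceptional divisor $E$. The projection is given by a base point free subsystem of $|H-E|$. Therefore
$$\rho(\ell)=(H-E)^n=d-n+\deg N_{\ell/X}=d-n-2-K_X\cdot\ell.\qquad\square$$

### Sections vanishing to high order

Let $W\subset\mathbf P(V)$ be a variety of codimension $c$. Its *Chow form* is the irreducible polynomial on $V^c$ that vanishes exactly when the $c$ vectors are dependent or their span meets $W$. It is homogeneous of degree $\deg W$ in each vector.

For $p\in X$, let $\Phi_p$ be the Chow form of $S(p,X)$. It is a polynomial in $v=(v_1,\dots,v_{e-1})$, and it depends only on the classes of the $v_i$ modulo $\hat p$. Let $\nu_p$ be the degree of the projection of $X$ from $p$, so that $\nu_p\deg S(p,X)=d-1$.

**Proposition 2.2.** *There is a polynomial map*
$$V^{e-1}\to H^0(X,\mathcal O_X(\mathcal C_X)),\qquad v\mapsto\Delta(\,\cdot\,;v),$$
*such that for every $p\in X$ the polynomial $\Delta(p;\,\cdot\,)$ is a nonzero constant multiple of $\Phi_p^{\nu_p}$.*

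*Proof.* Let $R(v_0,v)$ be the Chow form of $X$. Let $\mathcal Q=N_{X/\mathbf P^N}(-1)$, whose fiber at $p$ is the quotient of $V$ by the affine cone over $\tilde T_pX$. It has rank $e$ and determinant $\mathcal O_X(K_X+(n+1)H)$.

The form $R(\,\cdot\,,v)$ vanishes on $X$. Its differential is therefore a section $dR$ of $\mathcal Q^*(d-1)$ on $X\times V^{e-1}$, and this section annihilates $v_1,\dots,v_{e-1}$. Consider also the section
$$\omega:u\mapsto u\wedge v_1\wedge\dots\wedge v_{e-1}$$
of $\mathcal Q^*\otimes\det\mathcal Q$. Its zero locus has codimension two, and elsewhere it generates the annihilator of the $v_i$. Hence $dR=\Delta\,\omega$ for a regular section $\Delta$ of the pullback of
$$\mathcal O_X(d-1)\otimes\det\mathcal Q^*=\mathcal O_X(\mathcal C_X).$$
This section is homogeneous of degree $d-1$ in each $v_i$.

Suppose $\Phi_p(v)\ne0$. The $v_i$ then span an $(e-2)$-plane disjoint from $S(p,X)$. Projection from it maps $X$ birationally onto a hypersurface that is nonsingular at the image of $p$. The equation of this hypersurface is $R(\,\cdot\,,v)$, so $\Delta(p;v)\ne0$.

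Thus the zeros of $\Delta(p;\,\cdot\,)$ are among those of the irreducible polynomial $\Phi_p$. So $\Delta(p;\,\cdot\,)$ is a nonzero multiple of a power of $\Phi_p$. Comparing degrees shows that the exponent is $\nu_p$. $\square$

**Lemma 2.3.** *Let $p\in X$ and $q\in\mathbf P^N\setminus\{p\}$. For general $v$, the polynomial*
$$t\mapsto\Delta(p;v_1+t\hat q,v_2,\dots,v_{e-1})$$
*is nonzero and has degree at least $\rho(\langle p,q\rangle)$.*

*Proof.* It is nonzero at $t=0$. Put $\ell=\langle p,q\rangle$, and assume $\rho=\rho(\ell)>0$.

The span $\Theta$ of $\ell$ and the $v_i$ is a general $e$-plane through $\ell$. Each of its $\rho$ points on $X\setminus\ell$ is a general point of $X$. These points therefore lie on $\rho/\nu_p$ distinct lines through $p$, all contained in $S(p,X)$.

Given $\Theta$, the vectors $v_i$ are general in it. So these lines lie in distinct members of the pencil of hyperplanes
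$$\langle \hat p,\,v_1+t\hat q,\,v_2,\dots,v_{e-1}\rangle\subset\Theta,$$
and the corresponding values of $t$ are finite. At each of these values $\Phi_p$ vanishes, so our polynomial vanishes to order at least $\nu_p$. $\square$

**Proposition 2.4.** *Let $x\ne p$ be points of $X$. Some section of $\mathcal O_X(\mathcal C_X)$ vanishes to order at least $\rho(\langle x,p\rangle)$ at $x$ and does not vanish at $p$. Consequently, every irreducible curve $\Gamma\subset X$ through $x$ and $p$ satisfies*
$$\mathcal C_X\cdot\Gamma\ge\rho(\langle x,p\rangle)\operatorname{mult}_x\Gamma .$$

*Proof.* For general $v$, expand
$$\Delta(\,\cdot\,;v_1+t\hat x,v_2,\dots,v_{e-1})=\sum_j t^js_j,\qquad s_j\in H^0(X,\mathcal O_X(\mathcal C_X)).$$
For $y\in X$ near $x$, choose $\hat y$ in a fixed affine hyperplane of $V$ through $\hat x$. By Proposition 2.2,
$$\sum_j t^js_j(y)=\Delta\bigl(y;v_1+t(\hat x-\hat y),v_2,\dots,v_{e-1}\bigr).$$
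The coefficient of $t^j$ on the right is a form of degree $j$ in $\hat x-\hat y$, with coefficients regular in $y$. Hence $s_j$ vanishes to order at least $j$ at $x$. By Lemma 2.3, $s_j(p)\ne0$ for some $j\ge\rho(\langle x,p\rangle)$. $\square$

## 3. Plane sections

### Linear series on a plane curve

We need Noether's argument for curves that may be reducible or nonreduced.

**Lemma 3.1.** *Let $F\subset\mathbf P^2$ be an effective divisor of degree $f\ge1$. Let $D$ be an effective Cartier divisor of degree $\alpha\geq 0$ on $F$, and put $A=\mathcal O_F(D)$.*

1. *$h^0(A)\le\max\{1,\alpha-f+3\}$.*
2. *If $\alpha<f$, then $H^0(A(-1))=0$.*
3. *If $\alpha<f$ and $h^0(A)\ge2$, then $\alpha=f-1\geq1$, $h^0(A)=2$, and $A$ is globally generated.*

*Proof.* We have $h^0(\mathcal O_F)=1$, $h^0(\mathcal O_F(-1))=0$ and $\omega_F=\mathcal O_F(f-3)$. By Serre duality, $H^0(A(-j))/H^0(\mathcal O_F(-j))$ is the space of functionals on $H^0(\mathcal O_D(f-3+j))$ that vanish on all forms of degree $f-3+j$. A finite scheme of length $\alpha$ imposes at least $\min\{\alpha,m+1\}$ conditions on forms of degree $m$. Taking $j=0$ and $j=1$ gives (1), (2), and the numerical assertions in (3).

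In case (3), suppose that $p\in D$ is a base point. Choose a section of $A$ that is not a multiple of the one defining $D$. It vanishes at $p$, so its functional kills the socle of $\mathcal O_{D,p}$. This nonzero functional therefore factors through a subscheme of length $f-2$. That is impossible, since such a subscheme imposes independent conditions on forms of degree $f-3$. $\square$

### The divisorial part of a linear section

Let $\Sigma\not\subset X$ be a linear space of dimension $s\ge1$. The ideal of $X\cap\Sigma$ in $\Sigma$ factors uniquely as
$$\mathcal O_\Sigma(-F_\Sigma)\cdot\mathcal I_{Z_\Sigma},$$
where $F_\Sigma$ is an effective divisor and $Z_\Sigma$ has codimension at least two. For a line $\ell$ we have $F_\ell=X\cap\ell$ and $Z_\ell=\emptyset$.

The scheme $F_\Sigma$ is a local complete intersection and $X$ is nonsingular. Hence
$$\mathcal N_\Sigma=(\mathcal I_{F_\Sigma/X}/\mathcal I_{F_\Sigma/X}^2)(1)$$
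is locally free of rank $n-s+1$ on $F_\Sigma$. Let $I_\Sigma$ be the space of linear forms vanishing on $\Sigma$. On $F_\Sigma\setminus Z_\Sigma$ the map $I_\Sigma\otimes\mathcal O\to\mathcal N_\Sigma$ is surjective, and its kernel $\mathcal K_\Sigma$ is a subbundle of rank $e-1$. This subbundle defines a morphism
$$\gamma_\Sigma:F_\Sigma\setminus Z_\Sigma\longrightarrow\mathbf G$$
to the Grassmannian of $(n+1)$-planes, which we take in its Plücker embedding.

Explicitly, $\gamma_\Sigma(p)$ is cut out by the forms of $I_\Sigma$ that lie in $\mathfrak m_p\mathcal I_{F_\Sigma/X}$. So it contains both $\Sigma$ and $\tilde T_pX$.

If $\ell\subset\Sigma$ is a line not contained in $X$, then $\gamma_\Sigma$ and $\gamma_\ell$ agree on the scheme $(X\cap\ell)\setminus Z_\Sigma$. Indeed, there $\mathcal K_\Sigma\subset\mathcal K_\ell$, and these are subbundles of the same rank.

For a plane $\Pi\not\subset X$ we write
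$$F=F_\Pi,\quad Z=Z_\Pi,\quad f=\deg F,\quad z=\operatorname{length}Z,\quad \alpha=(K_X+(n+2-f)H)\cdot F .$$

**Proposition 3.2.** *Let $\Pi\not\subset X$ be a plane.*

1. *$2f\le d-e+3$.*
2. *Every irreducible curve $\Gamma\subset F$ satisfies $\mathcal C_X\cdot\Gamma\ge(d-f)(\deg\Gamma-1)$.*
3. *If $z>0$, then $f+\alpha+z\le d-e+2$.*
4. *If $\alpha<f$, then $F\neq\emptyset$ and $\Pi$ is of one of the following two types.*

   *Type (a). Some $(n+1)$-plane $T$ is tangent to $X$ along $F$. For every line $\ell\subset\Pi$ not contained in $X$, there is a point $p\in X\cap\ell$ with $T=\gamma_\ell(p)$.*

   *Type (b). We have $\alpha=f-1\ge1$ and $Z\cap F=\emptyset$, and $\gamma_\Pi$ maps $F$ onto a line $P\subset\mathbf G$. For every line $\ell\subset\Pi$ not contained in $X$, the scheme-theoretic image $\gamma_\ell(F\cap\ell)$ spans $P$.*

*Proof.* If $n=1$, then $F=\emptyset$ and only (3) needs proof. It follows by taking a hyperplane through $\Pi$ and $e-2$ further points of $X$. Assume from now on that $n\ge2$.

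*Step 1: reduction to a normal surface.* Let $X'\subset X$ be cut out by general forms $t_1,\dots,t_{n-2}\in I_\Pi$. By Bertini's theorem, $X'$ is a nonsingular surface off $\Pi$. At any given point of $X\cap\Pi$, the space $I_\Pi$ spans at least $n-2$ dimensions of the cotangent space of $X$. So $X'$ is also nonsingular at the points of $Z$, and at a chosen point of each component of $F$.

Thus $X'$ is a local complete intersection surface with finitely many singular points, and hence is normal. The Koszul complex and Kodaira vanishing show that $X'$ is connected, and that the $t_i$ span the linear forms vanishing on it.

We claim that $F$ is a Cartier divisor on $X'$. Along $Z$ this holds because $X'$ is nonsingular there and $F$ has no embedded points. On the curve $F\setminus Z$, the $t_i$ are $n-2$ general sections of the rank $n-1$ bundle $\mathcal N_\Pi$, which $I_\Pi$ generates. They are therefore independent at every point, and $\mathcal I_{F/X'}$ is locally principal.

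Put $M=H-F$ on $X'$, and $A=\mathcal O_F(M)$. We obtain an exact sequence
$$0\longrightarrow\mathcal O_F^{\,n-2}\xrightarrow{\ (t_i)\ }\mathcal N_\Pi\longrightarrow A\longrightarrow0.\tag{3.1}$$

The space $U=I_\Pi/\langle t_1,\dots,t_{n-2}\rangle$ is an $e$-dimensional subspace of $H^0(X',M)$. Its base scheme is $Z$, since both schemes are defined by the annihilator of $\mathcal I_F/\mathcal I_{X\cap\Pi}$. In particular $M$ is nef. Computing $\omega_F$ by adjunction, first on $X'$ and then on $\Pi$, gives $A=\mathcal O_F(K_X+(n+2-f)H)$. Consequently
$$M\cdot F=\alpha,\qquad M^2=d-f-\alpha,\qquad \mathcal O_F(\mathcal C_X)=\mathcal O_F((d-f)H-M).\tag{3.2}$$
For $\Gamma\subset F$, nefness gives $M\cdot\Gamma\le\alpha\le d-f$. This proves (2).

*Step 2: the residual points.* Two general sections $u_1,u_2\in U$ cut out a finite scheme $Z'\supset Z$ of length $M^2$. Suppose $M^2>0$, which is the case if $z>0$. Then $H^1(X',\mathcal O(-M))=0$, by normality and Kawamata–Viehweg vanishing on a resolution. The sequence
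$$0\to\mathcal O_{X'}(-M)\to\mathcal O_{X'}^{\,2}\to\mathcal I_{Z'}(M)\to0$$
shows that $u_1,u_2$ span $H^0(\mathcal I_{Z'}(M))$. So $U/\langle u_1,u_2\rangle$ injects into $H^0((\mathcal I_Z/\mathcal I_{Z'})(M))$, and $e-2\le M^2-z$. We have shown that
$$f+\alpha+z\le d-e+2\qquad\text{whenever }M^2>0.\tag{3.3}$$
This proves (3).

*Step 3: the degree of $F$.* We may assume $f\ge1$. A general element of $U$ cuts on $F$ a Cartier divisor $D\supset Z\cap F$ of degree $\alpha$, so Lemma 3.1 applies to $A$. Let $r\ge1$ be the rank of $U\to H^0(A)$. The kernel of this map gives $e-r$ independent sections of $M-F$.

If $r=1$, some member of $|M-F|$ passes through $e-2$ given points of a general hyperplane section. Hence $d-2f\ge e-2$.

If $r\ge2$, then $\alpha>0$, and $\alpha\ge f+r-3\ge f-1$ by Lemma 3.1. When $M^2>0$, assertion (1) follows from (3.3). When $M^2=0$, we have $M\cdot(M-F)=-\alpha<0$, so $M-F$ has no sections and $r=e$. Then $d-f=\alpha\ge f+e-3$. This proves (1).

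*Step 4: the case $\alpha<f$ and $r=1$.* By (3.1) and $h^0(\mathcal O_F)=1$, the kernel of $I_\Pi\to H^0(\mathcal N_\Pi)$ has dimension $e-1$. Its elements lie in $\mathcal I_{F/X}^2$, so they cut out an $(n+1)$-plane $T$ tangent to $X$ along $F$.

Let $\ell\subset\Pi$ be a line not contained in $X$. We have
$$\operatorname{length}(F\cap\ell)=f>\alpha\ge\operatorname{length}(Z\cap F),$$
so $F\cap\ell\not\subset Z$. Hence there is a point $p$ at which the length $c$ of $F\cap\ell$ exceeds the length $c'$ of $Z\cap\ell$.

Let $J\subset\mathcal O_{X,p}$ be the ideal of $X\cap\ell$, which has colength $c+c'$. Let $\tau$ be an affine linear function restricting to a coordinate on $\ell$ centered at $p$. Then $\tau^{c+c'}\in J$ and $\mathcal I_{F/X,p}\subset J+(\tau^c)$. Since $2c>c+c'$,
$$\mathcal I_{F/X,p}^2\subset\mathfrak m_pJ+(\tau^{2c})\subset\mathfrak m_pJ .$$
So the equations of $T$ vanish on $\gamma_\ell(p)$. Both spaces have dimension $n+1$, so they coincide. This is type (a).

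*Step 5: the case $\alpha<f$ and $r\ge2$.* By Lemma 3.1 (3), $\alpha=f-1\ge1$, $r=h^0(A)=2$, and $U$ generates $A$. Hence $Z\cap F=\emptyset$.

By (3.1), $\gamma_\Pi^*\mathcal O_{\mathbf G}(1)=\det\mathcal N_\Pi=A$. Since $A$ has positive degree and $h^0(A)=2$, the morphism $\gamma_\Pi$ maps $F$ onto a line $P$. By Lemma 3.1 (2), no nonzero section of $A$ vanishes on $F\cap\ell$. So $\gamma_\Pi(F\cap\ell)=\gamma_\ell(F\cap\ell)$ spans $P$. This is type (b). $\square$

Planes of type (a) are controlled by the theorem on tangencies.

**Theorem 3.3** [Za, Chapter I, Corollary 1.8]. *If an $m$-plane with $n\le m<N$ is tangent to $X$ along a closed subset $Y$, then $\dim Y\le m-n$.*

**Corollary 3.4.** *A line $\ell\not\subset X$ lies in only finitely many planes of type (a).*

*Proof.* There are only finitely many spaces $\gamma_\ell(p)$. If the statement failed, one of them would be tangent to $X$ along the curves $F_\Pi$ for infinitely many planes $\Pi\supset\ell$. No two of these curves share a component, because their planes meet only in $\ell$. So an $(n+1)$-plane would be tangent to $X$ along a set of dimension at least two, contrary to Theorem 3.3. $\square$

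## 4. Proof of the main theorem

**Proposition 4.1.** *Let $\Gamma\subset X$ be an irreducible curve that lies in no plane, and let $x\in\Gamma$. Suppose that the cone over $\Gamma$ with vertex $x$ is not contained in $X$. Then for general $p\in\Gamma$,*
$$\operatorname{length}(X\cap\langle x,p\rangle)\le\frac{d-e+3}{2}.$$

We first deduce the main theorem from it.

**Theorem 4.2.** *Let $x$ be any point of $X$, and let $k$ be a real number with $0<k\le\kappa$. The following are equivalent:*

1. *$\varepsilon(\mathcal C_X;x)\ge k$.*
2. *$\mathcal C_X\cdot L\ge k$ for every line $L$ with $x\in L\subset X$.*
3. *For every such line, the projection $\pi_L$ of $X$ from $L$ is generically finite, and $\deg\pi_L\cdot\deg\pi_L(X)\ge k$.*

*In particular, either $\varepsilon(\mathcal C_X;x)\ge\kappa$, or $\varepsilon(\mathcal C_X;x)=\mathcal C_X\cdot L$ for a line $L\subset X$ through $x$.*

*Proof.* Lemma 2.1 gives (2) $\Leftrightarrow$ (3), and (1) $\Rightarrow$ (2) is clear. Assume (2). Let $\Gamma\subset X$ be an irreducible curve of multiplicity $m\ge1$ at $x$, and let $\ell=\langle x,p\rangle$ for a general $p\in\Gamma$. Note that $\kappa$ is the least integer $\ge(d+e-3)/2$.

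If $\ell\subset X$, then Proposition 2.4 and Lemma 2.1 give $\mathcal C_X\cdot\Gamma\ge(\mathcal C_X\cdot\ell)\,m\ge km$.

If $\ell\not\subset X$ and $\Gamma$ lies in a plane $\Pi$, then $\Pi\not\subset X$ and $\Gamma$ is not a line. So $m\le\deg\Gamma-1$, and Proposition 3.2 (1) and (2) give
$$\mathcal C_X\cdot\Gamma\ge(d-f)\,m\ge\kappa m .$$

If $\ell\not\subset X$ and $\Gamma$ lies in no plane, then $\rho(\ell)\ge\kappa$ by Proposition 4.1 and Lemma 2.1. Proposition 2.4 again gives $\mathcal C_X\cdot\Gamma\ge\kappa m$.

This proves (1). The last assertion follows because the numbers $\mathcal C_X\cdot L$ are nonnegative integers, so that their infimum is attained. $\square$

In codimension two, the proof of Proposition 4.1 uses the Barth–Larsen theorem.

**Theorem 4.3** [La, Corollary 3.2.3]. *If $n\ge e+2$, then $\operatorname{Pic}X$ is generated by $H$.*

*Proof of Proposition 4.1.* Let $\lambda$ be the length in question, and suppose that $2\lambda\ge d-e+4$. Let $\bar\Gamma\subset\mathbf P^{N-1}$ be the projection of $\Gamma$ from $x$. It is an irreducible curve, not a line, and it parametrizes the rulings of the cone.

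Let $\ell_1,\ell_2$ be a general pair of rulings. We use the notation of Section 3 for the plane $\Pi=\langle\ell_1,\ell_2\rangle$.

*Step 1: $\Pi$ is of type (b), and $x\notin F$.* Put $\theta=1$ if $x\in Z$, and $\theta=0$ otherwise. We have $\lambda=f+\operatorname{length}(Z\cap\ell_i)$ for $i=1,2$. Since $\ell_1\cap\ell_2$ is the reduced point $x$,
$$2\lambda\le2f+z+\theta .$$
If $z=0$, this contradicts Proposition 3.2 (1). So $z>0$, and Proposition 3.2 (3) gives
$$d-e+4\le2\lambda\le d-e+2+(f-\alpha)+\theta.\tag{4.1}$$
Hence $\alpha<f$. As $\ell_2$ varies we obtain infinitely many planes through $\ell_1$, so by Corollary 3.4 the general one is of type (b). Then $f-\alpha=1$, and (4.1) forces $x\in Z$. Since $Z\cap F=\emptyset$, we get $x\notin F$.

*Step 2: the line $P\subset\mathbf G$ does not depend on the pair of rulings.* Over a dense open subset of $\bar\Gamma\times\bar\Gamma$, the curves $F$ and the maps $\gamma_\Pi$ form an algebraic family. So $P$ depends algebraically on $(\ell_1,\ell_2)$ there.

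Because $Z\cap F=\emptyset$, the scheme $F\cap\ell_1$ is a union of connected components of $X\cap\ell_1$. Its image under $\gamma_{\ell_1}$ spans $P$. For fixed $\ell_1$ there are thus only finitely many possibilities for $P$, so $P$ is independent of $\ell_2$. By symmetry it is also independent of $\ell_1$.

*Step 3: $\Gamma$ spans a $3$-plane.* The line $P$ consists of the $(n+1)$-planes lying between an $n$-plane $\Omega$ and an $(n+2)$-plane $\Omega'$. Let $Y\subset X$ be the closure of the union of the curves $F$, taken over general pairs of rulings. Each $\gamma_\Pi(p)$ contains $\Pi$ and $\tilde T_pX$. Therefore $Y\subset\Omega$, and $\Omega'$ is tangent to $X$ along $Y$.

We claim that $\dim Y\le2$. If $e\ge3$, this is Theorem 3.3 applied to $\Omega'$. If $e=2$ and $n\ge4$, then $K_X$ is a multiple of $H$ by Theorem 4.3. Then $f$ divides $\alpha$, which is impossible since $0<\alpha<f$. Finally, if $e=2$ and $n\le3$, the claim follows from $Y\subset X\cap\Omega\ne X$.

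Since $x\notin F$, projection from $x$ maps $F$ onto the secant line of $\bar\Gamma$ determined by $\ell_1$ and $\ell_2$. So the secant variety of $\bar\Gamma$ has dimension at most two, and $\bar\Gamma$ is a plane curve. Hence $\Sigma=\langle\Gamma\rangle$ is a $3$-plane. It is not contained in $X$, and $\Pi$ is a general plane of $\Sigma$ through $x$.

*Step 4: the contradiction.* Let $\Pi'\subset\Sigma$ be any plane that is not contained in $X$ and meets $Z_\Sigma$ in a finite set. Then
$$F_{\Pi'}=F_\Sigma\cap\Pi',\qquad Z_{\Pi'}=Z_\Sigma\cap\Pi'.$$
All such planes have the same invariants
$$f=\deg F_\Sigma,\qquad\alpha=(K_X+(n+2-f)H)\cdot H\cdot F_\Sigma .$$
The plane $\Pi$ is one of them. So $\alpha<f$ for all of them, and $F_\Sigma$ is a nonempty surface that does not pass through $x$.

The curve $\Gamma$ lies in $X\cap\Sigma$ and passes through $x$, so it lies in $Z_\Sigma$. It also meets the surface $F_\Sigma$, say at $y$. Choose a line $\ell\subset\Sigma$ through $y$ that is not contained in $X$. All but finitely many planes $\Pi'$ with $\ell\subset\Pi'\subset\Sigma$ meet $Z_\Sigma$ in a finite set. For these planes, $\alpha<f$ and $y\in Z_{\Pi'}\cap F_{\Pi'}$, so they are of type (a). This contradicts Corollary 3.4. $\square$

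## 5. Applications and sharpness of the bound

Theorem 4.2 identifies the first case beyond the Roth varieties.

**Corollary 5.1.** *Suppose that $X$ is not an isomorphic projection of a Roth variety. Then $\varepsilon(\mathcal C_X;x)\ge e-1$ for every $x\in X$. If $d\ge e+2$, equality holds exactly when $x$ lies on a line of $X$ from which $X$ projects birationally onto a variety of minimal degree in $\mathbf P^{N-2}$. At all other points $\varepsilon(\mathcal C_X;x)\ge e$.*

*Proof.* By Ilic's Theorem and Lemma 2.1, $\pi_L$ is generically finite for every line $L\subset X$. Its image is nondegenerate of codimension $e-2$, so it has degree at least $e-1$. Apply Theorem 4.2, noting that $\kappa\ge e$ when $d\ge e+2$. $\square$

The proof also gives information about $|\mathcal C_X|$ itself, without passing to multiples.

**Corollary 5.2.** *Let $B$ be the common zero set of the sections of $\mathcal O_X(\mathcal C_X)$ that vanish to order at least $\kappa$ at $x$. Let $W$ be a positive-dimensional irreducible component of $B$ through $x$. Then either $W$ is a plane curve, or $W$ lies in the union of the lines $L\subset X$ through $x$ with $\mathcal C_X\cdot L<\kappa$.*

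*Proof.* By Proposition 2.4, $\rho(\langle x,p\rangle)<\kappa$ for every $p\in W\setminus\{x\}$. If all these lines lie in $X$, we are done by Lemma 2.1.

Otherwise choose $p\in W$ with $\langle x,p\rangle\not\subset X$. If $W$ is not a plane curve, it lies in no plane. It then contains an irreducible curve through $x$ and $p$ that lies in no plane. By Proposition 4.1, a general point $p'$ of this curve has $\rho(\langle x,p'\rangle)\ge\kappa$, a contradiction. $\square$

**Theorem 5.3.** *For every $d\ge4$ there are a nonsingular, nondegenerate surface $X\subset\mathbf P^4$ of degree $d$ and a point $x\in X$, lying on no line of $X$, with $\varepsilon(\mathcal C_X;x)=\kappa=\lfloor d/2\rfloor$. Such examples $X^n\subset\mathbf P^{n+2}$ also exist for every $n\ge2$ and every even $d\ge2n$.*

*Proof.* By Theorem 4.2, it suffices to find a point $x$ on no line of $X$, and a curve $F$ through $x$ with $\mathcal C_X\cdot F=\lfloor d/2\rfloor\operatorname{mult}_xF$.

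*Even degree.* Let $d=2b$ with $b\ge n\ge2$. Choose a quadric $Q\subset\mathbf P^{n+2}$ containing a plane $\Pi$. Take $Q$ nonsingular if $n\ge3$, and of rank four if $n=2$. Let $F\subset\Pi\setminus\operatorname{Sing}Q$ be an irreducible curve of degree $b$ with a point $x$ of multiplicity $b-1$. It is nonsingular away from $x$.

Let $X$ be the intersection of $Q$ with a general hypersurface $\{G=0\}$ of degree $b$ containing $F$. It is nonsingular off $F$ by Bertini's theorem. It is nonsingular along $F\setminus\{x\}$ because the hypersurface is transversal to $\Pi$ there. It is nonsingular at $x$ because $dG_x$ can be varied by any conormal vector of $\Pi$.

The lines of $Q$ through $x$ form a family of dimension $n-1<b$. Each one that is not in $\Pi$ imposes $b$ conditions on $G$, and $X\cap\Pi=F$ contains no line. So no line of $X$ passes through $x$. By adjunction $\mathcal C_X\sim(b-1)H$, and hence $\mathcal C_X\cdot F=b\operatorname{mult}_xF$.

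*Odd degree.* Let $d=2b+1$ with $b\ge2$, and let $\Pi=\{x_3=x_4=0\}\subset\mathbf P^4$. Choose an irreducible curve $F\subset\Pi$ of degree $b+1$ that has a point $x$ of multiplicity $b$ and has $q=(1:0:0:0:0)$ as a nonsingular point. Write its equation as $x_1g_2-x_2g_1$. Let $G_1,G_2$ be general forms of degree $b$ restricting to $g_1,g_2$ on $\Pi$. Define $X$ by
$$\operatorname{rank}\begin{pmatrix}x_1&x_3&G_1\\x_2&x_4&G_2\end{pmatrix}\le1 .$$

Let $Q=\{x_1x_4=x_2x_3\}$. Off $\Pi$, the scheme $X$ is cut out on $Q$ by $x_3G_2-x_4G_1$, and it is nonsingular by Bertini's theorem. Along $F\setminus\{q\}$ it is cut out on $Q$ by $x_1G_2-x_2G_1$, and it is nonsingular as in the even case. At $q$ one of the $G_i$ is a unit, say $G_1$. There $X$ is the graph $x_2=x_1G_2/G_1$, $x_4=x_3G_2/G_1$.

So $X$ is a nonsingular determinantal surface of degree $2b+1$. Its Hilbert–Burch resolution shows that it is connected and nondegenerate. Moreover $X\cap\Pi=F$ as schemes. Since $F$ is singular at $x$, we have $\tilde T_xX=\Pi$, so no line of $X$ passes through $x$.

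Here $Z=\emptyset$, so $U$ is a base point free pencil and $M^2=0$. Then (3.2) gives
$$\mathcal C_X\cdot F=(d-f)(f-1)=b^2=b\operatorname{mult}_xF.\qquad\square$$

**Example 5.4.** Let $X\subset\mathbf P^1\times\mathbf P^2\subset\mathbf P^5$ be a nonsingular divisor of bidegree $(a,b)$, with $a\ge1$ and $b\ge2$. Then $e=3$, $d=a+2b$, and
$$\mathcal O_X(\mathcal C_X)=\mathcal O_X(2b-2,\ a+b-1).$$
A general such divisor containing a line $L=\mathbf P^1\times\{\mathrm{pt}\}$ is nonsingular, and $\mathcal C_X\cdot L=2b-2$ however large $a$ is. So the condition on lines in Theorem 4.2 cannot be omitted.

Now take $a=1$ and $b\ge3$. Let $X=\{sg+tg'=0\}$, where $s,t$ are coordinates on $\mathbf P^1$, the plane curve $\{g=0\}$ is irreducible with a point of multiplicity $b-1$, and $g'$ is general. The singular point $x$ of the fiber $t=0$ lies on no line of $X$, and that fiber gives
$$\kappa\le\varepsilon(\mathcal C_X;x)\le\frac{b^2}{b-1}=\kappa+\frac1{b-1}.$$
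So in codimension three the bound is approached as the degree grows.

**Example 5.5.** In the same setting take $a=2b^2$, so that $d=2b^2+2b$ and $\kappa=d/2$. With coordinates $y_0,y_1,y_2$ on $\mathbf P^2$, let $X$ be given by
$$h(s,t)\,(sy_0^b-ty_1^b)+y_2G=0 .$$
Here $h$ has degree $a-1$ and distinct roots, and $G$ is general of bidegree $(a,b-1)$. The curve $X\cap\{y_2=0\}$ is reduced, and $G$ does not vanish at its singular points. With Bertini's theorem, this shows that $X$ is nonsingular.

The surface $X$ contains no line $\mathbf P^1\times\{y\}$. This is clear when $y_2=0$, and otherwise such a line imposes $a+1>2$ conditions on $G$. Hence every line $L\subset X$ has $\mathcal C_X\cdot L=a+b-1\ge\kappa$. By Theorem 4.2, $\varepsilon(\mathcal C_X;x)\ge d/2$ at every point.

On the other hand, the curve $\Gamma=\{y_2=sy_0^b-ty_1^b=0\}$ satisfies
$$\frac{\mathcal C_X\cdot\Gamma}{H\cdot\Gamma}=\frac{4b^2-b-1}{b+1}<4b<\sqrt{8d}.$$
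So $\mathcal C_X-\sqrt{8d}\,H$ is not nef. Lines therefore do not detect the nefness of $\mathcal C_X-kH$ in any range of $k$ that grows linearly with $d$.

**Remark 5.6.** Two questions remain open here. First, the bound is optimal in codimension two, and hence as a function of $d$ alone, but we have not determined the best bound for each fixed $e\ge3$. Second, Seshadri constants measure the jets separated by large multiples of $\mathcal C_X$ [La, Theorem 5.1.17]. We do not know whether $\mathcal C_X$ itself separates $k$-jets whenever $k\le d/2-1$ and $\mathcal C_X\cdot L\ge k$ for every line $L\subset X$.
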